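\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\hcD}{{\widehat{\mathcal D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Good inducing schemes by greedy packing,\\ and a short proof of exponential decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne and Varandas showed that an Axiom~A attractor for a $C^{1+\alpha}$ flow carries a full branch inducing scheme with exponential tails over an unstable disk. We give a short proof: at each time, keep as many new branches as will fit. A single covering inequality then forces the tails to be exponential. We also give a short self-contained proof of their application to exponential mixing.
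\end{abstract}

\section{Introduction}
\label{sec:intro}

Since the 1970s, the ergodic theory of Axiom~A flows has rested on finite Markov partitions~\cite{Bowen73,BowenRuelle75,Ratner73}. These are less convenient for rates of mixing. Dolgopyat's method~\cite{Dolgopyat98} needs geometric information about the partition elements, and their boundaries are in general not smooth~\cite{Bowen78}.

Melbourne and Varandas~\cite{MV} removed this difficulty by inducing in the sense of Young~\cite{Young98}. Informally, their main theorem says:
\begin{quote}
\emph{A small unstable disk in an Axiom~A attractor can be cut, up to a null set, into countably many pieces that each return over the whole disk, and the measure of the part that has not returned by time $n$ is exponentially small.}
\end{quote}
We reprove this as Theorem~\ref{thm:induce}, with more freedom in the choice of the disk.

The construction is greedy. At time $n$ we remove as many disjoint returning pieces as possible from what is left of the disk. A surviving point must then be close to the boundary of the disk or of a piece already removed. For the return time $R$, this gives
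\[
\Leb(R>n)\le C\Big(\theta^n+\sum_{k=1}^n\theta^{n-k}\Leb(R=k)\Big)
\]
with $\theta<1$. However large $C$ is, this inequality implies exponential decay.

\begin{rmk}
The proof in~\cite{MV} follows~\cite{ALP05,Young98}. It surrounds each piece by a collar carrying a waiting time, shows that collars of different generations do not collide, bounds the proportion of waiting points, and shows that a definite fraction of the other points return soon. None of these steps is needed here.

The closest construction to ours is that of Alves, Dias and Luzzatto~\cite{ADL13}. The use of maximal disjoint families, and of estimates for the set that each chosen piece obstructs, comes from there. They work in a harder, nonuniform setting and obtain integrable return times. Gou\"ezel~\cite{Gouezel06} and Alves and Li~\cite{AlvesLi15} obtain exponential tails in such settings, using forbidden annuli and a combinatorial argument. Eslami~\cite{Eslami} treats piecewise expanding maps by standard families and a growth lemma, and the sum displayed above resembles the boundary functional in Chernov's growth lemma~\cite{Chernov99}. What appears to be new is that, in the uniform setting, maximality alone yields exponential tails.
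\end{rmk}

We also reprove the application~\cite[Theorem~1.2]{MV}. Here $C^{1+}$ stands for $C^{1+\alpha}$ with some $\alpha>0$.

\begin{thm} \label{thm:A}
Let $\mu$ be the SRB measure of an Axiom~A attractor $\Lambda$ for a $C^{1+}$ flow $\phi_t$. Assume that the stable holonomies are $C^{1+}$ and that the stable and unstable bundles are not jointly integrable. If $v,w:\Lambda\to\R$ are H\"older, then there are $c,C>0$ such that
\[
\Big|\int v\,w\circ\phi_t\,d\mu-\int v\,d\mu\int w\,d\mu\Big|\le Ce^{-ct}\quad\text{for all $t>0$.}
\]
\end{thm}

\begin{rmk}
(a) Earlier cases are in~\cite{ABV16,AraujoM16,AGY06,BV05a,ButterleyWar20,Dolgopyat98}. The proof in~\cite{MV} imports much of its analysis from~\cite{AraujoM16,AGY06}. We use no result from any of these papers. The greedy construction lets us prescribe two branches, so uniform nonintegrability holds by design. We need no invariant cones, Dolgopyat operators or suspension model.

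(b) The overall strategy is still that of Pollicott~\cite{Pollicott85} and Dolgopyat~\cite{Dolgopyat98}. Estimating transfer operators by oscillatory integrals over pairs of branches, as in Lemma~\ref{lem:osc}, is an idea found in~\cite{BV05b,Tsujii08} and, closest to our setting, in Butterley and War~\cite{ButterleyWar20}. Lemma~\ref{lem:nc} adapts the usual Frostman estimate for self-similar measures. Formula~\eqref{eq:Psi} is a version of Sinai's coboundary trick~\cite{Sinai72}, and deducing mixing from equidistribution of unstable disks is a familiar device, see~\cite{Dolgopyat04}.
\end{rmk}

Section~\ref{sec:induce} contains the whole proof of the inducing theorem. Section~\ref{sec:op} estimates the transfer operators of the induced map, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:A}. The letter $C$ denotes a positive constant that may change from line to line.

\section{Good inducing by greedy packing}
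\label{sec:induce}

Throughout, $\Lambda$ is a transitive uniformly hyperbolic attractor, other than a single orbit, for a $C^{1+}$ flow $\phi_t$ on a compact Riemannian manifold $(M,d_M)$. The strong unstable leaves $W^u(x)$, $x\in\Lambda$, lie in $\Lambda$. We write $d$ and $\Leb$ for the intrinsic distance and volume on these leaves, $d_u$ for their dimension, and $W^u_\delta(x)$ for open $d$-balls. Local strong stable disks are denoted $W^s_\delta(x)$, and $W^{cs}_\delta(x)=\bigcup_{|t|<\delta}\phi_tW^s_\delta(x)$.

We keep the two normalisations made in~\cite{MV}. First, the metric is adapted, so there are constants $0<\lambda<1<K$ with
\begin{equation} \label{eq:exp}
\lambda^{-n}d(x,y)\le d(\phi_nx,\phi_ny)\le K^nd(x,y)\quad\text{for $y\in W^u(x)$, $n\in\Z^+$.}
\end{equation}
We take $\lambda$ so that also $\phi_t$ contracts local stable disks by a factor $O(\lambda^t)$. Second, time is rescaled by a constant so that $\phi_1|_\Lambda$ is topologically transitive. This is possible because $\mu$ has full support and is ergodic for all but countably many of the maps $\phi_t$~\cite{PughShub71}.

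Fix a small $\delta_0\in(0,1)$ and any $p\in\Lambda$. Put $\cD=W^u_{\delta_0}(p)$ and $\hcD=\bigcup_{y\in\cD}W^{cs}_{\delta_0}(y)$. Let $\pi:\hcD\to\cD$ be the projection along centre-stable disks, and put $g_n=\pi\circ\phi_n$ where this is defined. The following contains~\cite[Theorem~2.1]{MV}.

\begin{thm} \label{thm:induce}
There is $\delta_1\in(0,\delta_0)$ with the following property. Let $Y$ be a nonempty connected open subset of $\cD$, with closure in $W^u_{\delta_1}(p)$, such that
\begin{equation} \label{eq:thin}
\Leb\{y\in W^u(p):d(y,\partial Y)<s\}=O(s)\quad\text{as $s\to0$.}
\end{equation}
Then there is a function $R:Y\to\Z^+\cup\{\infty\}$ such that
\begin{itemize}
\item[(i)] $\Leb(R>n)=O(\gamma^n)$ for some $\gamma\in(0,1)$;
\item[(ii)] for each connected component $U$ of $\{R=n\}$, we have $\phi_nU\subset\hcD$, and $g_n:U\to Y$ is a homeomorphism.
\end{itemize}
In particular, this holds for $Y=W^u_\delta(p)$ for almost every $\delta\in(0,\delta_1)$.
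\end{thm}

\begin{rmk}
The last assertion follows from the first. The monotone function $\delta\mapsto\Leb W^u_\delta(p)$ is differentiable almost everywhere, and~\eqref{eq:thin} holds wherever it is. Condition~\eqref{eq:thin} also holds for balls and cubes in any $C^1$ chart.
\end{rmk}

\paragraph{Choice of constants}
We use three standard facts about hyperbolic attractors (see~\cite{FisherHasselblatt} for background). The same facts are the starting point in~\cite{MV}.
\begin{itemize}
\item[(S1)] \emph{Local product structure.} For every $\rho>0$ there is $\eta>0$ such that if $x,q\in\Lambda$ and $d_M(x,q)<\eta$, then some $x'\in W^u_1(x)$ satisfies $d_M(\phi_tx',\phi_tq)<\rho$ for all $t\ge0$.

\item[(S2)] \emph{Holonomies.} There are $\delta_1\in(0,\delta_0)$ and $\alpha\in(0,1)$, independent of $p$, as follows. Put $\cD_1=W^u_{\delta_1}(p)$ and $\Omega=\{z\in\Lambda:d_M(z,p)<\delta_1\}$. For $z\in\Omega$ and $y\in\cD_1$, the disks $W^{cs}_{\delta_0}(y)$ and $W^u_{\delta_0}(z)$ meet in a single point $H_zy$, which depends continuously on $(z,y)$. The map $H_z$ is a homeomorphism from $\cD_1$ onto an open subset of $W^u_{\delta_0}(z)$, with inverse $\pi$. Uniformly in $z$, for $y,y'\in\cD_1$ and measurable $A\subset\cD_1$,
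\[
d(y,y')\le Cd(H_zy,H_zy')^\alpha,\qquad C^{-1}\Leb A\le\Leb(H_zA)\le C\Leb A.
\]

\item[(S3)] \emph{Bounded distortion.} For every $L>0$ there is $C>0$ such that, for all $z\in\Lambda$ and $n\ge1$, the ball $W^u_L(z)$ has volume at most $C$ and the unstable Jacobian of $\phi_{-n}$ varies on it by a factor of at most $C$.
\end{itemize}

Fix $Y$ as in Theorem~\ref{thm:induce}. The \emph{cell} of \emph{order} $n\ge1$ with \emph{base point} $z\in\Omega$ is the set
\[
U=\phi_{-n}H_zY.
\]
It is open and connected in its unstable leaf, $\phi_nU\subset\hcD$, and $g_n:U\to Y$ is a homeomorphism. We first show that there are cells near every point, and that cells have thin boundaries.

\begin{prop} \label{prop:cells}
Let $\Omega'\subset\Omega$ be nonempty and open in $\Lambda$. There are $N,L\ge1$ such that, for all $x\in\Lambda$ and $n\ge N$, some cell $V$ with base point in $\Omega'$ and order $m\in(n-N,n]$ satisfies $\phi_nV\subset W^u_L(\phi_nx)$.
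\end{prop}

\begin{proof}
Choose $a\in\Omega'$ and $\rho>0$ so that $\Omega'$ contains all points of $\Lambda$ within $2\rho$ of $a$, and take $\eta$ from (S1). By transitivity, the points $q$ with $d_M(\phi_iq,a)<\rho$ for some $i\in\Z^+$ are dense in $\Lambda$. Choose a finite $\eta$-dense set of them, and let $N$ be the largest of the corresponding times $i$.

By (S1), there are $x'\in W^u_1(\phi_{n-N}x)$ and $1\le i\le N$ with $z=\phi_ix'\in\Omega'$. Take $m=n-N+i$ and $V=\phi_{-m}H_zY$. By~\eqref{eq:exp}, both $\phi_nx$ and $\phi_nV=\phi_{N-i}H_zY$ lie in $W^u_{K^N}(\phi_Nx')$. So $L=2K^N$ works.
\end{proof}

For the rest of this section, $N$ and $L$ are the constants for $\Omega'=\Omega$. Given a cell $U$ of order $n$, let $U(s)$ be the set of points $x$ in its leaf with $d(\phi_nx,\phi_n\partial U)<s$.

\begin{prop} \label{prop:collar}
$\Leb U(s)\le Cs^\alpha\Leb U$ for all cells $U$ and all $0<s\le L$.
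\end{prop}

\begin{proof}
Let $U=\phi_{-n}H_zY$. Then $B=\phi_nU(s)$ is the $s$-neighbourhood of $H_z\partial Y$. Both $B$ and $H_zY$ lie in $W^u_{L+1}(z)$, and $\Leb(H_zY)\ge C^{-1}$. By (S3), it suffices to prove that $\Leb B\le Cs^\alpha$, and to do so for small $s$.

Fix an open set $Y'$ containing $\overline Y$, with closure in $\cD_1$. By the H\"older estimate in (S2), the distance from $H_z\partial Y$ to $\partial(H_zY')=H_z\partial Y'$ is bounded below independently of $z$. Hence $B\subset H_zY'$ for small $s$. The same estimate now gives
\[
B\subset H_z\{y\in\cD_1:d(y,\partial Y)<Cs^\alpha\},
\]
and this set has measure $O(s^\alpha)$ by~\eqref{eq:thin} and (S2).
\end{proof}

\paragraph{Construction of the partition}
We choose families $\cP_n$ of cells of order $n$, and write $Y_n$ for what remains of $Y$ after the cells in $\cP_1,\dots,\cP_n$ are removed.

Start with any finite family of disjoint cells contained in $Y$, of orders at most $n_0$ say, and sort them by order into $\cP_1,\dots,\cP_{n_0}$. (For Theorem~\ref{thm:induce}, take the empty family and $n_0=0$. The extra freedom is used in Section~\ref{sec:op}.) For $n>n_0$,
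\begin{quote}
let $\cP_n$ be a maximal family of disjoint cells of order $n$ contained in $Y_{n-1}$.
\end{quote}
Such a family exists and is finite, since the measures of cells of order $n$ are bounded below. Set $R=n$ on the cells in $\cP_n$, and $R=\infty$ at points never removed. Thus $Y_n=\{R>n\}$.

The cells in $\cP_n$ are open, connected and disjoint, so they are the components of $\{R=n\}$. This proves~(ii). For~(i), put $\theta=\lambda^\alpha$ and
\[
S_n=\theta^n+\sum_{k=1}^n\theta^{n-k}\Leb(R=k).
\]

\begin{lemma} \label{lem:cover}
There is $C_0>0$ such that $\Leb Y_n\le C_0S_n$ for all $n\ge n_0+N$.
\end{lemma}

\begin{proof}
Let $x\in Y_n$, and let $V$ be the cell given by Proposition~\ref{prop:cells}. Its order $m$ lies in $(n_0,n]$. If $V\subset Y_n$, then $V\subset Y_m$, so $V$ could be added to $\cP_m$, contrary to maximality. Hence there is a point $x'\in V\setminus Y_n$. By~\eqref{eq:exp},
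\[
d(\phi_kx,\phi_kx')<L\lambda^{n-k}\quad\text{for $0\le k\le n$.}
\]
If $x'\notin Y$, then $d(x,\partial Y)<L\lambda^n$. Otherwise $x'$ lies in some $U\in\cP_k$ with $k\le n$. Since $x\notin U$, every path from $x$ to $x'$ in the leaf meets $\partial U$, and so $x\in U(L\lambda^{n-k})$. Therefore
\[
Y_n\subset\{x\in Y:d(x,\partial Y)<L\lambda^n\}\cup\bigcup_{k=1}^n\bigcup_{U\in\cP_k}U(L\lambda^{n-k}).
\]
Now apply~\eqref{eq:thin} and Proposition~\ref{prop:collar}.
\end{proof}

The next corollary finishes the proof of Theorem~\ref{thm:induce}.

\begin{cor}
$\Leb(R>n)=O(\gamma^n)$, where $\gamma=1-(1-\theta)/(1+C_0)$.
\end{cor}

\begin{proof}
Let $T_n=\Leb Y_n+S_n$. We have
\[
\Leb Y_{n+1}=\Leb Y_n-\Leb(R=n+1),\qquad S_{n+1}=\theta S_n+\Leb(R=n+1).
\]
Adding gives $T_{n+1}=T_n-(1-\theta)S_n$. For $n\ge n_0+N$, Lemma~\ref{lem:cover} gives $S_n\ge T_n/(1+C_0)$, and hence $T_{n+1}\le\gamma T_n$.
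\end{proof}

\section{Transfer operator estimates for the induced map}
\label{sec:op}

From now on we assume the hypotheses of Theorem~\ref{thm:A}, whose meaning we first recall. For $z\in\Omega$, define $\tau_z:\cD_1\to(-\delta_0,\delta_0)$ by
\[
\phi_{\tau_z(y)}H_zy\in W^s_{\delta_0}(y).
\]
Then $\tau_z(y)$ is continuous in $(z,y)$, and $\tau_p\equiv0$. The stable holonomy between the local centre-unstable leaves of $p$ and $z$ sends $y$ to $\phi_{\tau_z(y)}H_zy$.

Smoothness of the stable holonomies is understood with uniform bounds, as in~\cite[Section~4]{MV}. Thus, after decreasing $\alpha$, the maps $H_z$, $H_z^{-1}$ and $\tau_z$ are $C^{1+\alpha}$ uniformly in $z$. We also take $\alpha$ so small that the flow is $C^{1+\alpha}$ and the observables in Theorem~\ref{thm:A} are $C^\alpha$.

The differences $\tau_z(y)-\tau_z(y')$ are the temporal distortions of small quadrilaterals. Joint integrability means that they all vanish, that is, $\tau_z$ is constant for all $p$ and $z$. We can therefore fix $p\in\Lambda$ and $z_1\in\Omega$ such that $\tau_{z_1}$ is not constant.

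\subsection{An inducing scheme with built-in nonintegrability}

In a $C^{1+\alpha}$ chart of $\cD_1$, choose a small open cube $Y$ such that $D\tau_{z_1}\neq0$ on $\overline Y$. Rescale the chart so that $Y=(0,1)^{d_u}$. On $Y$ we now use Euclidean distance and volume, which are comparable to $d$ and $\Leb$. Write $|A|$ for the volume of $A$, $|v|_1$ for the $L^1$ norm, $|v|_\alpha$ for the H\"older seminorm, and $\|v\|_\alpha=|v|_\infty+|v|_\alpha$.

Consider a partition of $Y$ as constructed in Section~\ref{sec:induce}, and let $F=g_R$. Each cell $\phi_{-n}H_zY$ of the partition gives an inverse branch $h=\phi_{-n}\circ H_z$ of $F$. Define $r>0$ on this cell by $r\circ h=n+\tau_z$. Then
\begin{equation} \label{eq:stable}
\phi_{r(y)}y\in W^s_{\delta_0}(Fy)\quad\text{for almost every $y\in Y$.}
\end{equation}
Let $\cH$ be the set of inverse branches and $\cH_n$ the set of their $n$-fold compositions, with $\cH_0=\{\mathrm{id}\}$. The sets $hY$, $h\in\cH_n$, partition $Y$ mod $0$. For $h\in\cH_n$, put
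\[
J_h=|\det Dh|,\qquad \xi_h=D(r_n\circ h),\qquad\text{where } r_n=\sum_{j=0}^{n-1}r\circ F^j.
\]
By the chain rule,
\begin{equation} \label{eq:xi}
\xi_{h\circ g}=\xi_g+(\xi_h\circ g)\,Dg\quad\text{for $h\in\cH_n$, $g\in\cH$.}
\end{equation}

\begin{prop} \label{prop:scheme}
The partition can be chosen so that, for some $E>0$, $\eps_0\in(0,1)$ and $h_1,h_2\in\cH$:
\begin{itemize}
\item[(a)] $|Dh|_\infty\le2^{-n}$, $|\log J_h|_\alpha\le C$ and $\|\xi_h\|_\alpha\le C$ for all $h\in\cH_n$, $n\ge1$;
\item[(b)] $\sum_{h\in\cH}|J_h|_\infty\big(e^{\eps_0|r\circ h|_\infty}+M_h^{\eps_0}\big)<\infty$, where $M_h=|(Dh)^{-1}|_\infty$;
\item[(c)] $|\xi_{h\circ h_1}-\xi_{h'\circ h_2}|>2E$ on $Y$ for all $h,h'\in\cH_n$, $n\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
There is $C_1>0$ such that, for every cell $\phi_{-n}H_zY$ contained in $Y$, the map $h=\phi_{-n}\circ H_z$ satisfies
\begin{equation} \label{eq:h}
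\|Dh\|_\alpha\le C_1\lambda^n,\quad |\log J_h|_\alpha\le C_1,\quad M_h\le C_1K^n,\quad \|D\tau_z\|_\alpha\le C_1.
\end{equation}
The first two bounds are the usual distortion estimates. Indeed, along $W^u_{\delta_0}(z)$ the derivative of $\phi_{-n}$ is a product of $n$ factors, the $j$th has H\"older constant $O(\lambda^{\alpha j})$, and any $i$ consecutive factors have product $O(\lambda^i)$.

By the last bound in~\eqref{eq:h} and Arzel\`a--Ascoli, $z\mapsto\tau_z$ is continuous into $C^1(\overline Y)$. Hence there are $E>0$ and neighbourhoods $\Omega_1$ of $z_1$ and $\Omega_2$ of $p$ such that $|D\tau_z-D\tau_{z'}|>4E$ on $Y$ for $z\in\Omega_1$, $z'\in\Omega_2$. Let $\rho=\min\{\frac12,E/(2C_1)\}$.

Apply Proposition~\ref{prop:cells} at two distinct points of $Y$, with $n$ large. This gives disjoint cells $U_1,U_2\subset Y$ with base points in $\Omega_1,\Omega_2$ and arbitrarily large orders. Start the construction of Section~\ref{sec:induce} from $\{U_1,U_2\}$, and let $h_1,h_2$ be the corresponding branches. All other cells have larger order, so we can arrange that $\|Dg\|_\alpha\le\rho$ for every $g\in\cH$.

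By~\eqref{eq:xi}, $\|\xi_{h\circ g}\|_\alpha\le C_1+\rho\|\xi_h\|_\alpha$, so $\|\xi_h\|_\alpha\le2C_1$ by induction. Similarly $|\log J_{h\circ g}|_\alpha\le C_1+\rho^\alpha|\log J_h|_\alpha$. This proves~(a). The last term of~\eqref{eq:xi} has norm at most $2C_1\rho\le E$, which proves~(c). From~(a) and $\int_YJ_h=|hY|$, we obtain
\begin{equation} \label{eq:J}
C^{-1}|hY|\le\inf J_h\le\|J_h\|_\alpha\le C|hY|\quad\text{for $h\in\cH_n$, $n\ge1$.}
\end{equation}
Now~(b) follows from~\eqref{eq:h},~\eqref{eq:J} and Theorem~\ref{thm:induce}(i).
\end{proof}

Fix such a partition. Property~(c) prevents the vectors $\xi_h(y)$ from concentrating. For $y\in Y$, $a\in\R^{d_u}$ and $\omega>0$, let $\nu_n(y,a,\omega)$ be the sum of $J_h(y)$ over those $h\in\cH_n$ with $|\xi_h(y)-a|\le\omega$.

\begin{lemma}[Nonconcentration] \label{lem:nc}
There are $\kappa,c_0\in(0,1)$ such that
\[
\nu_n(y,a,\omega)\le C\big(\omega^\kappa+(1-c_0)^n\big)\quad\text{for all $n,y,a,\omega$.}
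\]
\end{lemma}

\begin{proof}
Let $P_0v=\sum_{g\in\cH}J_g\,v\circ g$. By~\eqref{eq:J}, the functions $P_0^n1$ are bounded in $C^\alpha$ and bounded away from zero. A uniform limit point of their Ces\`aro averages, suitably scaled, is a function $f$ with $P_0f=f$ and $1\le f\le C$.

Put $q_g=J_g\,(f\circ g)/f$, so that $\sum_{g\in\cH}q_g=1$. Choose $c_0>0$ with $q_{h_1},q_{h_2}\ge c_0$. Note that $M_g\ge1$. By Proposition~\ref{prop:scheme}(b) and dominated convergence, there is $\kappa\in(0,\eps_0)$ with $\sum_g|q_g|_\infty(M_g^\kappa-1)\le c_0$. Thus
\begin{equation} \label{eq:q}
\sum_{g\neq h_i}q_g\le1-c_0,\qquad\sum_{g\neq h_i}q_gM_g^\kappa\le1\qquad(i=1,2).
\end{equation}
We prove by induction on $n$ that
\[
\nu_n(y,a,\omega)\le f(y)\big((\omega/E)^\kappa+(1-c_0)^n\big).
\]
Since $\nu_n\le P_0^n1\le f$, this holds if $n=0$ or $\omega\ge E$. Let $\omega<E$. By Proposition~\ref{prop:scheme}(c), there is $i\in\{1,2\}$ such that no branch $h\circ h_i$ contributes to $\nu_{n+1}(y,a,\omega)$. Hence, by~\eqref{eq:xi},
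\[
\nu_{n+1}(y,a,\omega)\le\sum_{g\neq h_i}J_g(y)\,\nu_n(gy,a_g,M_g\omega),\qquad a_g=(a-\xi_g(y))Dg(y)^{-1}.
\]
The induction hypothesis and~\eqref{eq:q} give the bound for $n+1$.
\end{proof}

\subsection{Twisted transfer operators}

For $s=\sigma+ib$, define an operator on complex-valued functions $v\in C^\alpha(Y)$ by
\[
P_sv=\sum_{h\in\cH}e^{-sr\circ h}J_h\,v\circ h,\qquad\text{so that}\qquad P_s^nv=\sum_{h\in\cH_n}e^{-sr_n\circ h}J_h\,v\circ h.
\]
We use the submultiplicative norms $\|v\|_{(b)}=|v|_\infty+|v|_\alpha/(1+|b|)$.

\begin{prop} \label{prop:LY}
The family $P_s$ is analytic on $\{|\sigma|<\eps_0\}$. For all $b\in\R$, with $C$ independent of $b$:
\begin{itemize}
\item[(a)] $\|P_{ib+\zeta}\|_{(b)}\le C$ for all complex $\zeta$ with $|\zeta|\le\eps_0$;
\item[(b)] $\|P_{ib}^nv\|_{(b)}\le C(|v|_1+2^{-\alpha n}|v|_\alpha)$ for all $n\ge1$;
\item[(c)] $1-P_{ib}$ is a Fredholm operator.
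\end{itemize}
\end{prop}

\begin{proof}
Since the $\xi_h$ are uniformly bounded, the $h$th term of $P_{ib+\zeta}$ has norm at most $Ce^{\eps_0|r\circ h|_\infty}|J_h|_\infty$. These bounds are summable, which gives~(a) and analyticity.

For $h\in\cH_n$, we have
\[
\|e^{-ibr_n\circ h}J_h\|_{(b)}\le C|hY|,\qquad \|v\circ h\|_\alpha\le\inf_{hY}|v|+C2^{-\alpha n}|v|_\alpha.
\]
Multiplying and summing over $h$ gives~(b).

Finally, fix $y_0\in Y$ and replace each $v\circ h$ in $P_{ib}^nv$ by the constant $v(hy_0)$. The result is a norm convergent sum of rank one operators, and it differs from $P_{ib}^n$ by at most $C(1+|b|)2^{-\alpha n}$ in norm. So the essential spectral radius of $P_{ib}$ is less than $1$, which gives~(c).
\end{proof}

\begin{lemma}[Oscillation] \label{lem:osc}
There are $A,\beta>0$ such that $\|P_{ib}^{2n}\|_{(b)}\le C|b|^{-\beta}$ whenever $|b|\ge2$ and $n\ge A\log|b|$.
\end{lemma}

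\begin{proof}
Choose $A$ so that $2^{-\alpha n}$ and $(1-c_0)^n$ are at most $|b|^{-2}$. Let $\|v\|_{(b)}=1$, so that $\|v\circ h\|_\alpha\le2$ for $h\in\cH_n$. Put $\omega=|b|^{-\alpha/6}$, and cut $Y$ into equal cubes of side $\ell$, where $\frac12\omega^{-2}\le|b|\ell\le\omega^{-2}$. Then $\ell^\alpha\le\omega^4$ and $|b|\ell^{1+\alpha}\le\omega^2$.

Let $Q$ be one of these cubes, with centre $y_Q$. In each term of $P_{ib}^nv$, freeze the amplitude $J_h\,v\circ h$ at $y_Q$ and linearise the phase there. By Proposition~\ref{prop:scheme}(a) and~\eqref{eq:J}, the total error on $Q$ is $O(\ell^\alpha+|b|\ell^{1+\alpha})$. Thus
\[
P_{ib}^nv(y)=\sum_{h\in\cH_n}c_he^{-ib\,\xi_h(y_Q)\cdot y}+O(\omega^2)\quad\text{for $y\in Q$,}\qquad |c_h|\le J_h(y_Q).
\]
Expand the squared modulus of the sum over pairs $(h,h')$ and average over $Q$. Put $\Delta=\xi_h(y_Q)-\xi_{h'}(y_Q)$. By Lemma~\ref{lem:nc}, the pairs with $|\Delta|\le\omega$ contribute $O(\omega^\kappa)$. For the other pairs, the average of $e^{-ib\Delta\cdot y}$ over $Q$ has modulus at most $C/(|b|\ell|\Delta|)\le C\omega$, so together they contribute $O(\omega)$. By Cauchy--Schwarz on each cube,
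\[
|P_{ib}^nv|_1\le C\omega^{\kappa/2}.
\]
Proposition~\ref{prop:LY}(b) gives $|P_{ib}^nv|_\alpha\le C|b|$. Applying it again, to $P_{ib}^nv$, gives $\|P_{ib}^{2n}v\|_{(b)}\le C(\omega^{\kappa/2}+|b|^{-1})$. Take $\beta=\alpha\kappa/12$.
\end{proof}

We shall use the analytic Fredholm theorem~\cite[Section~XI.8]{GGK}: an analytic family of Fredholm operators on a connected open set, invertible at one point, has index zero and a meromorphic inverse.

\begin{cor} \label{cor:res}
There are $\eps,b_0>0$ and $B\in\Z^+$ such that $(1-P_s)^{-1}$ is meromorphic near the strip $\{|\sigma|\le\eps\}$, has no nonzero pole in the strip, and satisfies $\|(1-P_s)^{-1}\|_\alpha\le|b|^B$ there for $|b|\ge b_0$.
\end{cor}

\begin{proof}
Let $|b|$ be large and put $n=\lceil2A\log|b|\rceil$. The function
\[
\zeta\mapsto\frac{\log\|P_{ib+\zeta}^{2n}\|_{(b)}}{\log|b|}
\]
is subharmonic on $\{|\zeta|<\eps_0\}$. By Proposition~\ref{prop:LY}(a), it is bounded above by a constant $C_2$ independent of $b$. By Lemma~\ref{lem:osc}, it is at most $-\beta/2$ on the imaginary diameter, since $\|\cdot\|_{(b)}$ and $\|\cdot\|_{(b')}$ agree within a factor $2$ when $|b-b'|\le1$. On each half-disk it is therefore dominated by the bounded harmonic function with values $-\beta/2$ on the diameter and $C_2$ on the arc. That function does not depend on $b$ and tends to $-\beta/2$ at $0$.

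Hence there are $\eps,b_0>0$ with $\|P_s^{2n}\|_{(b)}\le|b|^{-\beta/4}\le\frac12$ for $|\sigma|\le\eps$, $|b|\ge b_0$. For such $s$, the Neumann series gives $\|(1-P_s)^{-1}\|_{(b)}\le2\sum_{j<2n}C^j$. This yields the polynomial bound.

Being Fredholm is an open condition. So, after shrinking $\eps$, Proposition~\ref{prop:LY}(c) and the analytic Fredholm theorem show that $(1-P_s)^{-1}$ is meromorphic near the strip, with finitely many poles in it. As we may shrink $\eps$ again, it remains to exclude a solution of $P_{ib}v=v$ with $v\neq0$ and $b\neq0$.

For such a solution, $|v|\le P_0|v|$. Both sides have the same integral, so they are equal. Choose $n$ and $h\in\cH_n$ with $\inf_{hY}|v|>0$. Then $|v|=P_0^n|v|\ge J_h\,|v|\circ h$ is bounded away from zero, so $u=v/|v|\in C^\alpha(Y)$. Equality in the triangle inequality forces $e^{-ibr\circ g}\,u\circ g=u$ for all $g\in\cH$. Taking $k$th powers gives $P_{ikb}(u^k|v|)=u^k|v|$ for all $k\ge1$. This is impossible once $k|b|\ge b_0$.
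\end{proof}

\section{Proof of Theorem~\ref{thm:A}}
\label{sec:proof}

We first show that the images of $Y$ equidistribute exponentially fast. The SRB measure enters through the following standard property (\cite{BowenRuelle75}, together with absolute continuity of the centre-stable foliation): for continuous $w:\Lambda\to\R$,
\begin{equation} \label{eq:SRB}
\lim_{T\to\infty}\frac1T\int_0^Tw(\phi_ty)\,dt=\int w\,d\mu\quad\text{for almost every $y\in Y$.}
\end{equation}
For continuous $w$, let $\|w\|_*$ be the least constant in $[0,\infty]$ such that
\[
|w(x)|\le\|w\|_*,\quad|w(\phi_tx)-w(x)|\le\|w\|_*t^\alpha,\quad|w(\phi_tx)-w(\phi_tx')|\le\|w\|_*\lambda^{\alpha t}
\]
for all $x\in\Lambda$, $x'\in W^s_{\delta_0}(x)\cap\Lambda$ and $t>0$. This norm is finite on $C^\alpha(\Lambda)$, and
\begin{equation} \label{eq:star}
\|v\,w\circ\phi_t\|_*\le2\|v\|_*\|w\|_*\quad\text{for all $t\ge0$.}
\end{equation}

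\begin{prop} \label{prop:equi}
There are $c,C>0$ such that
\[
\Big|\int_Yv\,w\circ\phi_t\,dy-\int_Yv\,dy\int w\,d\mu\Big|\le Ce^{-ct}\|v\|_\alpha\|w\|_*
\]
for all $t\ge0$, $v\in C^\alpha(Y)$ and continuous $w$ with $\|w\|_*<\infty$.
\end{prop}

\begin{proof}
We may assume that $\int w\,d\mu=0$ and $\|v\|_\alpha=\|w\|_*=1$. Put $I(t)=\int_Yv\,w\circ\phi_t\,dy$ for $t\ge0$, and $I(t)=0$ for $t<0$. For $\sigma>0$, the Laplace transform of $I$ is
\[
\hat I(s)=\int_YvG_s\,dy,\qquad G_s(y)=\int_0^\infty e^{-st}w(\phi_ty)\,dt.
\]
Let $\Psi_s=G_s-e^{-sr}G_s\circ F$. Splitting the integral at time $r(y)$ gives
\begin{equation} \label{eq:Psi}
\begin{split}
\Psi_s(y)={}&\int_0^{r(y)}e^{-st}w(\phi_ty)\,dt\\
&+e^{-sr(y)}\int_0^\infty e^{-st}\big\{w(\phi_t\phi_{r(y)}y)-w(\phi_tFy)\big\}\,dt.
\end{split}
\end{equation}
By~\eqref{eq:stable}, the term in braces has modulus at most $\lambda^{\alpha t}$. Shrink $\eps$ so that $2\eps<\min\{\eps_0,\alpha|\log\lambda|\}$. Then~\eqref{eq:Psi} defines $\Psi_s$ for $|\sigma|<2\eps$, with $|\Psi_s|\le Ce^{\eps_0r}$. By Proposition~\ref{prop:scheme}(b), the map $s\mapsto\Psi_s\in L^1(Y)$ is bounded and analytic there.

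For $0<\sigma\le\eps$ and $u\in C^\alpha(Y)$, changing variables on each cell gives $\int_Yu\Psi_s\,dy=\int_Y(u-P_su)G_s\,dy$. Taking $u=(1-P_s)^{-1}v$, we obtain
\[
\hat I(s)=\int_Y\big((1-P_s)^{-1}v\big)\,\Psi_s\,dy.
\]
By Corollary~\ref{cor:res}, $\hat I$ extends meromorphically to the strip $\{|\sigma|\le\eps\}$, with $0$ as the only possible pole. Ces\`aro convergence implies Abel convergence, so~\eqref{eq:SRB} shows that $sG_s\to0$ almost everywhere and boundedly as $s\downarrow0$. Thus $s\hat I(s)\to0$, and $0$ is not a pole. Moreover $|\hat I(s)|\le C|s|^B$ on the lines $\sigma=\pm\eps$, and throughout the strip for $|b|\ge b_0$. Here $C$ is independent of $v$ and $w$.

Let $\psi$ be a smooth probability density supported in $[0,1]$, and put $\psi_\eta(t)=\eta^{-1}\psi(t/\eta)$ for $0<\eta\le1$. The Laplace transform of $I*\psi_\eta$ is $\hat I(s)\hat\psi(\eta s)$, and integration by parts gives $|\hat\psi(\eta s)|\le C|\eta s|^{-B-2}$ in the strip. We may therefore invert the transform on $\sigma=\eps$ and move the contour to $\sigma=-\eps$. This yields
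\[
|I*\psi_\eta(t)|\le C\eta^{-B-2}e^{-\eps t}.
\]
Also $|I|\le1$, and $|I(t)-I*\psi_\eta(t)|\le\eta^\alpha$ for $t\ge1$. The choice $\eta=e^{-\eps t/(B+3)}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $v,w\in C^\alpha(\Lambda)$. We may assume that $\int w\,d\mu=0$. Let $n\ge0$ be an integer, and apply Proposition~\ref{prop:equi} at time $n$ to the functions $1$ and $v\,w\circ\phi_t$. By~\eqref{eq:star}, uniformly in $t\ge0$,
\[
\int v\,w\circ\phi_t\,d\mu=\int_Y(v\circ\phi_n)\,(w\circ\phi_{n+t})\,dy+O(e^{-cn}).
\]
By~\eqref{eq:exp}, the function $v\circ\phi_n|_Y$ has $C^\alpha$ norm $O(K^n)$. Applying Proposition~\ref{prop:equi} again, at time $n+t$, shows that the integral over $Y$ is $O(K^ne^{-ct})$. For $n=\lfloor ct/(2\log K)\rfloor$, both terms are exponentially small in $t$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADL13} J.~F. Alves, C.~L. Dias and S.~Luzzatto. Geometry of expanding absolutely continuous invariant measures and the liftability problem. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{30} (2013) 101--120.

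\bibitem{AlvesLi15} J.~F. Alves and X.~Li. Gibbs--Markov--Young structures with (stretched) exponential tail for partially hyperbolic attractors. \emph{Adv. Math.} \textbf{279} (2015) 405--437.

\bibitem{ALP05} J.~F. Alves, S.~Luzzatto and V.~Pinheiro. Markov structures and decay of correlations for non-uniformly expanding dynamical systems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{22} (2005) 817--839.

\bibitem{ABV16} V.~Ara\'ujo, O.~Butterley and P.~Varandas. Open sets of Axiom~A flows with exponentially mixing attractors. \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016) 2971--2984. With erratum: arXiv:1402.6654.

\bibitem{AraujoM16} V.~Ara\'ujo and I.~Melbourne. Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. \emph{Ann. Henri Poincar\'e} \textbf{17} (2016) 2975--3004.

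\bibitem{AGY06} A.~Avila, S.~Gou\"ezel and J.-C. Yoccoz. Exponential mixing for the Teichm\"uller flow. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{104} (2006) 143--211.

\bibitem{BV05a} V.~Baladi and B.~Vall\'ee. Exponential decay of correlations for surface semi-flows without finite Markov partitions. \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005) 865--874.

\bibitem{BV05b} V.~Baladi and B.~Vall\'ee. Euclidean algorithms are Gaussian. \emph{J. Number Theory} \textbf{110} (2005) 331--386.

\bibitem{Bowen73} R.~Bowen. Symbolic dynamics for hyperbolic flows. \emph{Amer. J. Math.} \textbf{95} (1973) 429--460.

\bibitem{Bowen78} R.~Bowen. Markov partitions are not smooth. \emph{Proc. Amer. Math. Soc.} \textbf{71} (1978) 130--132.

\bibitem{BowenRuelle75} R.~Bowen and D.~Ruelle. The ergodic theory of Axiom~A flows. \emph{Invent. Math.} \textbf{29} (1975) 181--202.

\bibitem{ButterleyWar20} O.~Butterley and K.~War. Open sets of exponentially mixing Anosov flows. \emph{J. Eur. Math. Soc.} \textbf{22} (2020) 2253--2285.

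\bibitem{Chernov99} N.~Chernov. Statistical properties of piecewise smooth hyperbolic systems in high dimensions. \emph{Discrete Contin. Dynam. Systems} \textbf{5} (1999) 425--448.

\bibitem{Dolgopyat98} D.~Dolgopyat. On decay of correlations in Anosov flows. \emph{Ann. of Math.} \textbf{147} (1998) 357--390.

\bibitem{Dolgopyat04} D.~Dolgopyat. Limit theorems for partially hyperbolic systems. \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004) 1637--1689.

\bibitem{Eslami} P.~Eslami. Inducing schemes for multi-dimensional piecewise expanding maps. arXiv:2002.06679.

\bibitem{FisherHasselblatt} T.~Fisher and B.~Hasselblatt. \emph{Hyperbolic Flows}. European Mathematical Society, 2019.

\bibitem{GGK} I.~Gohberg, S.~Goldberg and M.~A. Kaashoek. \emph{Classes of Linear Operators, Vol.~I}. Birkh\"auser, 1990.

\bibitem{Gouezel06} S.~Gou\"ezel. Decay of correlations for nonuniformly expanding systems. \emph{Bull. Soc. Math. France} \textbf{134} (2006) 1--31.

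\bibitem{MV} I.~Melbourne and P.~Varandas. Good inducing schemes for uniformly hyperbolic flows, and applications to exponential decay of correlations. arXiv:2302.12363.

\bibitem{Pollicott85} M.~Pollicott. On the rate of mixing of Axiom~A flows. \emph{Invent. Math.} \textbf{81} (1985) 413--426.

\bibitem{PughShub71} C.~Pugh and M.~Shub. Ergodic elements of ergodic actions. \emph{Compositio Math.} \textbf{23} (1971) 115--122.

\bibitem{Ratner73} M.~Ratner. Markov partitions for Anosov flows on $n$-dimensional manifolds. \emph{Israel J. Math.} \textbf{15} (1973) 92--114.

\bibitem{Sinai72} Ya.~G. Sinai. Gibbs measures in ergodic theory. \emph{Russian Math. Surveys} \textbf{27} (1972) 21--69.

\bibitem{Tsujii08} M.~Tsujii. Decay of correlations in suspension semi-flows of angle-multiplying maps. \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008) 291--317.

\bibitem{Young98} L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

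\end{thebibliography}

\end{document}
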